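\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\col}{\mathbf{c}}
\newcommand{\lmin}{\ell_{\min}}
\newcommand{\lrs}{\ell_{\mathrm{RS}}}

\begin{document}

\title{Scalar MDS Codes with Optimal Repair Bandwidth: The Minimum Subpacketization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
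An $(n,k)$ maximum distance separable (MDS) code that is linear over $\F_{q^\ell}$ is a scalar minimum storage regenerating (MSR) code if every node has an $\Fq$-linear repair from any $d$ others that meets the cut-set bound. Let $s=d+1-k$. Improving on Tamo, Ye, and Barg, Qiu et al.\ constructed Reed-Solomon (RS) codes of this kind with subpacketization $\ell=s\prod_{i=1}^n p_i$ for distinct primes $p_i\ge s$. Later work showed that, for $n$ up to about $d^2$, the optimum for RS codes is the least value of $s\prod_{i=1}^n m_i$ over pairwise coprime integers $m_i\ge s$. In this paper, we go below this value. We construct explicit scalar MSR codes in which one of the $m_i$ only needs to be at least $s/(n-d)$, a strict improvement whenever $d\le n-2$. We then prove that no scalar code does better if $k\ge4$ and $n\le cd^2$ (or $n\le cd^{3/2}$ when $s=2$), where $c>0$ is an absolute constant. In particular, the minimum subpacketization of scalar MSR codes is determined exactly for all sufficiently long codes of rate bounded away from zero. As an application of the method, we extend the theorem of Qiu et al.\ to multiple erasures, with the subpacketization that is optimal for RS codes.
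\end{abstract}

\section{Introduction}

\IEEEPARstart{M}{aximum} distance separable (MDS) codes give the best erasure protection for a given storage overhead, but rebuilding a lost node can be expensive. If each node stores $\ell$ symbols of $\Fq$, then repair from $d$ helpers needs at least $d\ell/s$ symbols, where $s=d+1-k$~\cite{Dimakis10}. Codes meeting this cut-set bound are called minimum storage regenerating (MSR) codes, and $\ell$ is their subpacketization.

A code is \emph{scalar} if it is linear over $\F_{q^\ell}$, as Reed-Solomon (RS) codes are. Using the linear repair framework of Guruswami and Wootters~\cite{GW17}, Tamo, Ye, and Barg~\cite{TYB17} constructed RS-MSR codes with $\ell=s\prod_{i=1}^np_i$ for distinct primes $p_i\equiv1\pmod s$. They also proved that every scalar MSR code has $\ell$ at least the product of the first $k-1$ primes. Qiu, Fang, Xia, and Fu~\cite{QFXF} relaxed the congruence to $p_i\ge s$. To describe what followed, define
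\[
G_s(n;t):=\min\Bigl\{\prod_{i=1}^n m_i:\ m_1,\dots,m_n\text{ pairwise coprime},\ m_1,\dots,m_{n-1}\ge s,\ m_n\ge t\Bigr\},
\]
and $G_s(n):=G_s(n;s)$. Fang, Qiu, Xia, and Fu~\cite{FQXF} and Li~\cite{Li} showed that the minimum subpacketization of RS codes is $sG_s(n)$, in ranges reaching about $d^2/4$ and $(1-\varepsilon)d^2$ respectively, and that this formula fails just above $n=d^2$. These lower bounds use the evaluation points of the code, so they do not cover other scalar codes. \textbf{Can a scalar code have smaller subpacketization than every RS code, and what is the true minimum?}

In this paper, we construct scalar MSR codes with
\begin{equation}\label{eq:value}
\ell=s\,G_s\bigl(n;\lceil s/(n-d)\rceil\bigr).
\end{equation}
For $d=n-1$ they are RS codes. For $d\le n-2$ the value is smaller than $sG_s(n)$, and for $d\le n-s$ one of the $n$ factors disappears altogether. Our main effort is a matching lower bound for all scalar codes, valid for $k\ge4$ and $n\le cd^2$ ($n\le cd^{3/2}$ if $s=2$); see Table~\ref{tab:compare}. For long codes of constant rate, this closes the gap between $e^{(1+o(1))k\log k}$ and $e^{(1+o(1))n\log n}$ left in~\cite{TYB17}. We also determine the optimum for RS codes with several erasures, which answers the question on multi-node repair in~\cite{QFXF}.

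\begin{table}[t]
\centering
\caption{Subpacketization of scalar MSR codes in the range of Theorem~\ref{thm:main}(2)}
\label{tab:compare}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
Reference & Construction & Lower bound\\ \hline
\cite{TYB17} & $s\prod_{i=1}^np_i$, \ $p_i\equiv1\pmod s$ & product of the first $k-1$ primes (all scalar codes)\\ \hline
\cite{QFXF} & $s\prod_{i=1}^np_i$, \ $p_i\ge s$ & \\ \hline
\cite{FQXF,Li} & $sG_s(n)$ & $sG_s(n)$ (RS codes only)\\ \hline
This paper & $sG_s(n;\lceil s/(n-d)\rceil)$ & $sG_s(n;\lceil s/(n-d)\rceil)$ (all scalar codes)\\ \hline
\end{tabular}
\end{table}

Several ideas come from earlier work. The alignment argument of Lemma~\ref{lem:align} is from~\cite{TYB17}. Coprime relative degrees, and the separation of private from shared prime factors, appear for cross-ratio fields in~\cite{FQXF,Li}. Appending columns to a Vandermonde matrix to obtain non-RS MDS codes goes back to Roth and Lempel~\cite{RL89}. Lemma~\ref{lem:vosper} is a variant of the linear analogues of Vosper's theorem~\cite{BSZ17,MZ15}.

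Section~\ref{sec:pre} collects the preliminaries. Section~\ref{sec:main} states and proves the main results, with one geometric lemma deferred to the Appendix. Section~\ref{sec:conclusion} lists the cases that remain open.

\section{Preliminaries}\label{sec:pre}

We use the following conventions.
\begin{itemize}
\item $[n]=\{1,\dots,n\}$, $X+u=X\cup\{u\}$, and $v_p$ is the $p$-adic valuation. The coefficient of $z^i$ in a polynomial $f$ is $f_i$.
\item $\K=\F_{q^\ell}$. Codes are $\K$-linear, repair schemes are $\Fq$-linear, subfields contain $\Fq$, and $\dim$ means $\dim_{\Fq}$.
\item For a code $\A$, we write $\A_X$ for its restriction to the coordinates in $X$, $\A\setminus x$ for its puncturing at $x$, and $\A/x$ for its shortening at $x$. Thus $(\A/x)^\perp=\A^\perp\setminus x$.
\item Two codes are \emph{equivalent} if they differ by nonzero scalings of the coordinates. This does not affect repair bandwidth.
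\end{itemize}

\subsection{Scalar Codes and Repair Bandwidth}

Let $k<d<n$ and $s=d+1-k$. An $(n,k)$ MDS code over $\K$ is \emph{MSR} if each node can be repaired from each set of $d$ other nodes by downloading $d\ell/s$ symbols of $\Fq$. For fixed $q$, let $\lmin(n,k,d)$ be the least $\ell$ for which such a code exists, and let $\lrs(n,k,d)$ be the least $\ell$ for RS codes.

\begin{theorem}[\cite{GW17}]\label{thm:GW}
Let $I,H\subseteq[n]$ be disjoint. The nodes in $I$ can be repaired from $H$ with bandwidth at most $b$ if and only if some $\Fq$-subspace $W\subseteq(\C_{H\cup I})^\perp$ projects bijectively onto $\K^I$ and has coordinate projections $W_u$ with $\sum_{u\in H}\dim W_u\le b$.
\end{theorem}

This is stated in~\cite{GW17} for $|I|=1$, and the proof is the same in general. Every $\Fq$-linear functional on $\K$ has the form $c\mapsto\operatorname{tr}(yc)$, and $\sum_u\operatorname{tr}(y_uc_u)$ vanishes on a $\K$-linear code exactly when $(y_u)$ is a dual codeword.

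The next theorem is used only for comparisons and in Section~\ref{subsec:multi}.

\begin{theorem}[\cite{FQXF,Li}]\label{thm:RS}
Let $3\le k<d<n$. Then $\lrs(n,k,d)=sG_s(n)$ if $d(d+2)\ge4(n+1)$, or $n\le2d-2$, or $n\le(1-\varepsilon)d^2$ and $d\ge d_0(\varepsilon)$. For every prime power $Q\ge d+2$, we have $\lrs(Q^2,k,d)\le sG_s(Q(d+1))$.
\end{theorem}

\subsection{Fields of Definition}

A code is \emph{defined over} a subfield $\LL$ if an equivalent code has a generator matrix over $\LL$. Let $\A$ be an MDS code of dimension $\kappa$, and choose $\kappa+1$ coordinates. These form a projective frame. So row operations and column scalings bring a generator matrix to a unique \emph{standard form}, in which the chosen columns are the unit vectors and the all-one vector, and every other column has first entry $1$.

This reduction can be carried out over any field over which $\A$ is defined. Hence the entries of the standard form generate the smallest such field, which we denote by $\F(\A)$. Put $\delta(\A):=[\F(\A):\Fq]$, with $\delta(\A)=1$ for the zero code and the full space.

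\begin{lemma}\label{lem:fields}
Let $\A$ be an MDS code of dimension $\kappa$.
\begin{enumerate}
\item[(F1)] $\F(\A^\perp)=\F(\A)$, and puncturing or shortening replaces $\F(\A)$ by a subfield.
\item[(F2)] Suppose that $\kappa+1$ columns of a generator matrix have entries in $\LL$. Then $\A$ is defined over $\LL$ if and only if every column is proportional to a vector over $\LL$.
\item[(F3)] If $|X\cap Y|\ge\kappa+1$, then $\delta(\A_{X\cup Y})=\lcm(\delta(\A_X),\delta(\A_Y))$.
\item[(F4)] If $\kappa\ge3$ and $x\ne y$, then $\delta(\A)=\lcm(\delta(\A/x),\delta(\A/y))$. Hence the integers $\delta(\A)/\delta(\A/x)$ are pairwise coprime.
\end{enumerate}
\end{lemma}

\begin{proof}
Duals, puncturings and shortenings of a code with a generator matrix over $\LL$ again have generator matrices over $\LL$, which gives (F1). For (F2), use the given columns as the frame, so that the row operations are over $\LL$. For (F3), choose the frame inside $X\cap Y$. Finally, (F4) is (F3) applied to $\A^\perp$.
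\end{proof}

For a fixed code $\C$, we abbreviate $\delta(\C_X)$ to $\delta(X)$ and $\delta(\C_X/x)$ to $\delta(X/x)$, and similarly for $\F(\cdot)$.

\subsection{Generalized RS Codes}

We allow $\infty$ as an evaluation point. An MDS code is then a generalized RS (GRS) code exactly when the columns of a generator matrix lie on a rational normal curve. Exactly one such curve passes through $m+3$ points of $\PP^m$ in general position~\cite[Theorem~1.18]{Harris}. Any $m+1$ points of the curve, counted with multiplicity, are linearly independent. We use the following standard facts about an MDS code $\A$ of dimension $\kappa$.
\begin{enumerate}
\item[(G1)] Duals, puncturings and shortenings of a GRS code are GRS codes on the remaining evaluation points. If $\A$ is GRS with dimension and codimension at least $2$, then $\F(\A)$ is generated by the cross-ratios of its evaluation points. Equivalently, it is generated by the points themselves after three of them are moved to $0,1,\infty$.
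\item[(G2)] If $\A_X$ and $\A_Y$ are GRS and $|X\cap Y|\ge\kappa+2$, then $\A_{X\cup Y}$ is GRS.
\item[(G3)] If $\kappa\ge4$, $x\neq y$, and $\A/x$ and $\A/y$ are GRS, then $\A$ is GRS.
\end{enumerate}
In (G1), each cross-ratio is the invariant of a $(4,2)$ code obtained by puncturing and shortening. Fact (G2) is the uniqueness of the curve, and (G3) is its dual.

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $q$ be a prime power, $2\le k<d<n$, $s=d+1-k$, and $t=\lceil s/(n-d)\rceil$.
\begin{enumerate}
\item[(1)] For all pairwise coprime integers $m_1,\dots,m_{n-1}\ge s$ and $m_n\ge t$, there is an explicit scalar $(n,k)$ MSR code with repair degree $d$ and $\ell=s\prod_{i=1}^nm_i$. Hence $\lmin(n,k,d)\le sG_s(n;t)$.
\item[(2)] We have $\lmin(n,k,d)=sG_s(n;t)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $k\ge3$ and $d=n-1$;
\item[(b)] $k\ge3$, $s=2$ and $d=n-2$;
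\item[(c)] $k\ge4$, $s\ge3$ and $n\le d^2/2000$;
\item[(d)] $s=2$ and $n\le d^{3/2}/800$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:beat}
In the equality ranges of Theorem~\ref{thm:RS}, we have $\lmin=\lrs$ if $d=n-1$, and $\lmin\le\lrs/2$ if $d\le n-2$. If $d\le n-s$, then $\lrs/\lmin$ is at least the $n$-th prime.
\end{corollary}

\begin{proof}
The first claim is case (a). A tuple attaining $G_s(n)$ has an even entry, since otherwise its largest entry exceeds $2s$ and can be replaced by a power of $2$ in $[s,2s)$. Halving the even entry gives $G_s(n;\lceil s/2\rceil)\le G_s(n)/2$. If $d\le n-s$, then $t=1$. We may then replace the largest entry, which is at least the $n$-th prime, by $1$.
\end{proof}

\begin{remark}
Fix $R>0$. Cases (c) and (d) cover all $Rn\le k<d<n$ once $n\ge n_0(R)$. The order $d^2$ in (c) is best possible. Indeed, let $Q$ be the least prime power with $Q\ge d+2$, and let $n=Q^2=(1+o(1))d^2$. Then Theorem~\ref{thm:RS} gives $\lmin\le sG_s(Q(d+1))<sG_s(n-1)\le sG_s(n;t)$. We have not optimized the constants.
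\end{remark}

\subsection{A repair criterion}

Our first lemma gives one subspace that works for every independent set of multipliers. Taking $a_u=\alpha^u$ recovers the existence statement of~\cite[Theorem~3]{QFXF}, which also follows from~\cite{AR22}, as noted in~\cite{Li}.

\begin{lemma}\label{lem:split}
Let $\LL\subseteq\E\subseteq\K$, let $\beta_0,\dots,\beta_{s-1}$ be a basis of $\K$ over $\E$, and let $\phi(y)=y^{|\LL|}$ on $\E$. Then
\[
S:=\Bigl\{\sum_{v=0}^{s-1}\beta_v\,\phi^{-v}(y):\ y\in\E\Bigr\}
\]
is an $\LL$-subspace with $\dim S=\ell/s$, and $\K=\bigoplus_{u=0}^{s-1}a_uS$ for all $\LL$-linearly independent $a_0,\dots,a_{s-1}\in\E$.
\end{lemma}

\begin{proof}
The parametrization of $S$ is $\LL$-linear and injective. Suppose that $\sum_ua_u\sum_v\beta_v\phi^{-v}(y_u)=0$. Applying $\phi^v$ to the coefficient of $\beta_v$ gives $\sum_u\phi^v(a_u)y_u=0$ for every $v$. The Moore matrix $(\phi^v(a_u))$ is nonsingular~\cite[Lemma~3.51]{LN97}, so all $y_u$ vanish. The sum is therefore direct, and it has dimension $\ell$.
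\end{proof}

\begin{lemma}\label{lem:align}
Let $\A$ be a $(d,\rho)$ MDS code with $d>\rho$, generated by columns $\col_u$ with entries in $\LL=\F(\A)$. Let $W\subseteq\K^\rho$ be a nonzero $\Fq$-subspace, and put $W_u=\{y\cdot\col_u:y\in W\}$. If $\sum_u\dim W_u\le d\dim W/\rho$, then $W=S^\rho$ for an $\LL$-subspace $S$ of $\K$.
\end{lemma}

\begin{proof}
Row operations over $\LL$ preserve spaces of the form $S^\rho$, so we may assume that the matrix is in standard form. Any $\rho$ coordinates determine a codeword, so $\sum_{u\in J}\dim W_u\ge\dim W$ whenever $|J|=\rho$. Averaging forces equality for every $J$. Since $d>\rho$, each $W_u$ has dimension $\dim W/\rho$.

The unit columns now give $W=S_1\times\dots\times S_\rho$, and the all-one column shows that all $S_v$ equal one space $S$. The remaining columns give $cS\subseteq S$ for each of their entries $c$. These entries generate $\LL$.
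\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\C$ be MDS with $k\ge2$, and let $T=H+x$ with $|H|=d$ and $x\notin H$. Suppose that a code equivalent to $(\C_T)^\perp$ is generated by columns $\col_u\in\LL^s$ for $u\in H$ and $\col_x=(a_0,\dots,a_{s-1})^\top$.
\begin{enumerate}
\item[(1)] Suppose that the $a_v$ are $\LL$-linearly independent and lie in a field $\E\supseteq\LL$ with $[\K:\E]=s$. Then $x$ can be repaired from $H$ with bandwidth $d\ell/s$.
\item[(2)] Suppose that $x$ has such a repair and that $\LL=\F(T/x)$. Then the $a_v$ are $\LL$-linearly independent, $\delta(T/x)$ divides $\ell/s$, and $\delta(T)/\delta(T/x)\ge s$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), apply Theorem~\ref{thm:GW} to the codewords with coefficient vectors in $S^s$, where $S$ is given by Lemma~\ref{lem:split}. They project into $S$ at each helper and onto $\K$ at $x$.

For (2), the helper columns generate the dual of $\C_T/x$. Theorem~\ref{thm:GW} and Lemma~\ref{lem:align} give an $\LL$-space $S$ with $\dim S=\ell/s$ and $\K=\bigoplus_va_vS$. This proves the first two claims. The third follows because $a_v/a_0\in\F(T)$ by (F2).
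\end{proof}

\subsection{An illustrative example}

Take $(n,k,d)=(6,3,4)$, so that $s=2$. Let $\alpha_1,\dots,\alpha_5$ have degrees $2,3,5,7,11$ over $\Fq$ and nonzero traces. Over the field with $\ell=2\cdot2310=4620$, consider the parity-check matrix
\[
\begin{pmatrix}
1&1&1&1&1&0\\
\alpha_1&\alpha_2&\alpha_3&\alpha_4&\alpha_5&1\\
\alpha_1^2&\alpha_2^2&\alpha_3^2&\alpha_4^2&\alpha_5^2&0
\end{pmatrix}.
\]
The code is MDS because $\alpha_i+\alpha_j\ne0$. Each node $j\le5$ is repaired over the field generated by the other four points, with multipliers $1,\alpha_j$, or $1,\alpha_j^2$ if node $6$ is not a helper.

Node $6$ has no prime of its own. When it fails, some node $j\le5$ is not a helper, and we use the checks $z-\alpha_j$ and $z(z-\alpha_j)$. After scaling, the helper columns are $(1,\alpha_u)^\top$ and the failed column is $(1,-\alpha_j)^\top$. So Proposition~\ref{prop:criterion}(1) applies, with node $6$ borrowing the degree of the idle node.

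By Theorem~\ref{thm:RS}, an RS code with these parameters needs $\ell\ge60060$. By Theorem~\ref{thm:main}(2b), the value $4620$ is optimal.

\subsection{Proof of Theorem~\ref{thm:main}(1)}

Put $w=n-d$ and $r=n-k=s+w-1$. For $j<n$, let $\alpha_j$ have degree $m_j$ over $\Fq$ and nonzero trace, for example a normal basis generator of $\F_{q^{m_j}}$. Let $\gamma\neq0$ have degree $m_n$. Let $\E=\Fq(\alpha_1,\dots,\alpha_{n-1},\gamma)$ and $[\K:\E]=s$. Define $\C$ by
\begin{equation}\label{eq:code}
\C^\perp=\bigl\{(f(\alpha_1),\dots,f(\alpha_{n-1}),\lambda(f)):\ f\in\K[z],\ \deg f<r\bigr\},\qquad
\lambda(f)=\sum_{i\ge0}\gamma^if_{iw+w-1}.
\end{equation}
For $w=1$ we have $\lambda(f)=f(\gamma)$, and the code is GRS.

For $N\subseteq[n-1]$, put $\pi_N=\prod_{j\in N}(z-\alpha_j)$. The degrees are pairwise coprime and $m_j\ge2$ for $j<n$. So the squarefree monomials in the $\alpha_j$, $j\in N$, are linearly independent over the field generated by the other points. Hence
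\begin{equation}\label{eq:indep}
\text{the $|N|+1$ coefficients of $\pi_N$ are linearly independent over }\Fq(\gamma,\alpha_j:j\notin N).
\end{equation}

\paragraph{The MDS property}
A nonzero dual codeword with $r$ zero coordinates must come from a multiple of $\pi_N$ with $|N|=r-1$ and $\lambda(\pi_N)=0$. This contradicts Eq.~\eqref{eq:indep}.

\paragraph{Repair of node $n$}
Let $N=[n-1]\setminus H$, so that $|N|=w-1$. The checks supported on $H+n$ have basis $z^v\pi_N$, $0\le v<s$. After scaling, the helper columns are Vandermonde columns over $\LL=\Fq(\alpha_u:u\in H)$. Writing $v=iw+i'$ with $0\le i'<w$, we get
\[
a_v=\lambda(z^v\pi_N)=\gamma^i\,(\pi_N)_{w-1-i'},\qquad i<s/w\le m_n.
\]
These elements are $\LL$-linearly independent by Eq.~\eqref{eq:indep} and $[\LL(\gamma):\LL]=m_n$. So Proposition~\ref{prop:criterion}(1) applies.

\paragraph{Repair of a node $j<n$}
Let $\LL=\Fq(\gamma,\alpha_u:u\ne j)$ and $N=[n-1]\setminus(H+j)$. The checks supported on $H+j$ have a basis in $\LL[z]$, so the helper columns are over $\LL$. It suffices to show that no nonzero such check $f\in\LL[z]$ vanishes at $\alpha_j$.

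Such an $f$ would be divisible by $\pi_N\psi$, where $\psi\in\Fq[z]$ is the minimal polynomial of $\alpha_j$, which remains irreducible over $\LL$. If $n\in H$, then $\deg(\pi_N\psi)=w-1+m_j\ge r$, which is impossible. If $n\notin H$, then $w\ge2$ and $|N|=w-2$. This forces $m_j=s$ and
\[
0=\lambda(\pi_N\psi)=\sum_{v=0}^{w-2}(\pi_N)_v\,\lambda(z^v\psi).
\]
By Eq.~\eqref{eq:indep}, $\sum_i\gamma^i\psi_{iw+w-1-v}=0$ for $0\le v\le w-2$. Only indices $i<s/w\le m_n$ contribute, so all these coefficients of $\psi$ vanish. Thus $\psi\in\Fq[z^w]$. But $\psi_s=1$ and $\psi_{s-1}\ne0$, a contradiction. This completes the proof of part~(1).

\subsection{Structure of the fields of definition}\label{subsec:blockers}

For an RS code, one can fix three evaluation points and attach a degree to every other node. A general code has no such description, and this subsection provides a substitute. Let $\C$ be any $(n,k)$ MDS code with $k\ge4$. Fix a prime $p$ and write $e(\cdot)=v_p(\delta(\cdot))$.

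\begin{definition}[Blocker]
A nonempty set $B\subseteq[n]\setminus\{x\}$ is a \emph{$p$-blocker} of $x$ if its complement $X$ has at least $k+1$ elements and
\[
e(X/x)<e(X),\qquad e(X/x)<e((X+u)/x)\quad\text{for all }u\in B.
\]
It is \emph{small} if $|B|\le(n-k-1)/2$, and \emph{large} otherwise.
\end{definition}

By (F3), every blocker satisfies
\begin{equation}\label{eq:witness}
e((Y+u)/x)>e(X/x)\qquad\text{whenever } x\in Y\subseteq X,\ |Y|\ge k+1,\ u\in B.
\end{equation}

\begin{lemma}\label{lem:blockers}
\begin{enumerate}
\item[(1)] The small $p$-blockers of a node form a chain under inclusion.
\item[(2)] For $1\le\beta\le(n-k-1)/2$, at most $5\beta$ nodes have a $p$-blocker of size at most $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complements of two small blockers share at least $k+1$ elements.

(1) Let $B,B'$ be small blockers of $x$ with $e(X/x)\le e(X'/x)$. If $u\in B'\setminus B$, then $(X\cap X')+u\subseteq X$, which contradicts Eq.~\eqref{eq:witness} for $B'$. So $B'\subseteq B$.

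(2) Suppose that there are $K$ such nodes. For each of them choose a blocker $B_x$ of size at most $\beta$, with complement $X_x$, and put $e_x=e(X_x/x)$. Call distinct $x,y$ \emph{compatible} if $x\notin B_y$ and $y\notin B_x$. At most $K\beta$ pairs are not compatible.

Fix $y$, and let $x$ be compatible with $y$, with $e_x\ge e_y$. Put $Y=X_x\cap X_y$. By (F4), $e(Y)\le e_x<e(X_x)$. By (F3), some $u\in X_x\cap B_y$ has $e(Y+u)>e_x$. Since $e((Y+u)/x)\le e_x$, (F4) gives $e((Y+u)/y)>e_x$. Hence the code $\A_u:=\C_{X_y+u}/y$ has $e(\A_u)>e_x$.

The code $\A_u/x$ has dimension $k-2$. Its restrictions to $X_y\setminus\{x,y\}$ and to $(Y+u)\setminus\{x,y\}$ both have valuation at most $e_x$, and these sets share at least $k-1$ elements. So $e(\A_u/x)\le e_x<e(\A_u)$ by (F3). As $\A_u$ has dimension $k-1\ge3$, (F4) shows that a given $u\in B_y$ arises from at most one $x$.

Thus at most $K\beta$ pairs are compatible. Therefore $\binom K2\le2K\beta$, and $K\le4\beta+1\le5\beta$.
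\end{proof}

\begin{definition}[Service]
Let $|T|=d+1$ and $x\in T$. The prime $p$ \emph{serves} $x$ in $T$ if $e(T/x)<\min\{e(T),e(\C/x)\}$.
\end{definition}

If $p$ serves $x$ in $T$, then (F3) shows that
\[
B(x,T):=\{u\notin T:\ e((T+u)/x)>e(T/x)\}
\]
is a $p$-blocker of $x$, whose complement $X\supseteq T$ has $e(X/x)=e(T/x)$. We call the service small or large according to this blocker. Large services are rare, even among the sets $T$ that contain many prescribed nodes.

\begin{lemma}\label{lem:large}
Let $n\ge d+2$ and $|R|\le d/2$, and let $T$ be a uniformly random $(d+1)$-set containing $R$.
\begin{enumerate}
\item[(1)] The expected number of $x\in R$ with a large service by $p$ in $T$ is at most $20/d$.
\item[(2)] If $s\ge3$, then each $x\in R$ has such a service with probability at most $32/d^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N=n-d-1$. A large blocker $B(x,T)$ contains at least $(n-k)/2=(N+s)/2$ of the $N$ nodes outside $T$.

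(1) Choose $u\notin T$ uniformly and put $U=T+u$. Given a large service of $x$, we have $u\in B(x,T)$ with probability at least $1/2$. In that event, $\{u\}$ is a small blocker of $x$ in the code $\C_U$, because $|U|\ge k+3$. By Lemma~\ref{lem:blockers} applied to $\C_U$, at most five pairs $(x,u)$ have this property for a given $U$. Given $U$, the node $u$ is uniform in $U\setminus R$, which has at least $d/2$ elements. So the expectation is at most $2\cdot5\cdot2/d$.

(2) If $N<3$, there is no large service. Otherwise add a uniformly random pair of nodes to $T$ to obtain a set $U$. Given a large service, we have $U\setminus T\subseteq B(x,T)$ with probability at least $1/4$.

For a given $U$, at most one $T$ has this property. Indeed, suppose that $T\ne T'$ both have it, with $e(T'/x)\le e(T/x)$. Take $u\in T'\setminus T$ and $Y=T\cap T'$. Then $|Y|\ge d-1\ge k+1$ and $Y+u\subseteq T'$, contradicting Eq.~\eqref{eq:witness}. So the probability is at most $4/\binom{d+3-|R|}{2}\le32/d^2$.
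\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(2)}\label{subsec:lower}

Let $\C$ be a scalar MSR code with $k\ge3$. Put
\[
b:=\delta(\C),\qquad m_x:=b/\delta(\C/x)\quad(x\in[n]).
\]
By (F4), the $m_x$ are pairwise coprime, so their product divides $b$. By (F3) and (F4), $b$ is the least common multiple of the numbers $\delta(T/x)$ with $|T|=d+1$. Hence Proposition~\ref{prop:criterion}(2) gives
\begin{equation}\label{eq:divide}
sb\mid\ell .
\end{equation}
It remains to prove that $b\ge G_s(n;t)$.

For any $(d+1)$-set $T$, the integers $\delta(T)/\delta(T/x)$ are pairwise coprime and at least $s$. Therefore
\begin{equation}\label{eq:local}
b\ge\delta(T)\ge G_s(d+1).
\end{equation}
This settles cases (a) and (b). Now assume (c) or (d), with $n\ge d+2$. In both cases $k\ge4$, $n\le d^2/2000$ and $d>2000$. Suppose for a contradiction that $b<G_s(n;t)$.

\paragraph{Shared and exclusive primes}
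Let $M=\{x:m_x<s\}$ and $\mu=|M|$. Then $\mu\ge1$, since $b<G_s(n)$. Put $b_0=b/\prod_xm_x$. Let $\Sigma$ be the set of primes dividing $2b_0$, and let $\tau=|\Sigma|$.

For each $x\notin M$, choose a divisor of $m_x$ that is at least $s$ and has at most one prime factor $\ge s$. These divisors avoid at least $\mu$ of the first $n$ primes $\ge s$. Each of those primes is at most the $2n$-th prime, and so at most $(2n)^2\le d^4$. Hence $G_s(n)\le d^{4\mu}\prod_{x\notin M}m_x$, which gives $b_0<d^{4\mu}$.

On the other hand, $2b_0\ge(\tau+1)!\ge2\,\tau!$. If $\tau\ge3\sqrt d$, then $\tau!\ge d^{\tau/2}$. We conclude that
\begin{equation}\label{eq:tau}
\tau\le\max\{3\sqrt d,\ 8\mu\}.
\end{equation}

Call a prime divisor $p$ of $b$ \emph{exclusive} if $p\notin\Sigma$. Such a prime is odd, and it has an \emph{owner} $j$ with $v_p(m_j)=v_p(b)$. Thus $p\nmid\delta(\C/j)$.

The definition of service gives
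\begin{equation}\label{eq:unserved}
v_p\bigl(\delta(T)/\delta(T/x)\bigr)\le v_p(m_x)\qquad\text{if $p$ does not serve $x$ in $T$}.
\end{equation}
Since $\delta(T)/\delta(T/x)\ge s$, every $x\in M\cap T$ is served in $T$ by some prime. The next lemma, proved in the Appendix, limits what the exclusive primes can do.

\begin{lemma}\label{lem:exclusive}
Let $|T|=d+1$.
\begin{enumerate}
\item[(1)] At most one node of $T$ is served in $T$ by an exclusive prime.
\item[(2)] If no prime of $\Sigma$ serves $x$ in $T$, then $m_x\ge s/(n-d)$.
\end{enumerate}
\end{lemma}

It now suffices to find a set $T$ containing $\min\{\mu,2\}$ nodes of $M$ that are served by no prime of $\Sigma$. If $\mu\ge2$, this contradicts Lemma~\ref{lem:exclusive}(1). If $\mu=1$, then Lemma~\ref{lem:exclusive}(2) gives $b\ge\prod_xm_x\ge G_s(n;t)$, again a contradiction.

\paragraph{Excluding small services}
For $x\in M$ and $p\in\Sigma$, let $B_{x,p}$ be the least small $p$-blocker of $x$, if there is one. By Lemma~\ref{lem:blockers}(1), $p$ gives $x$ no small service in any $T$ that meets $B_{x,p}$.

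Let $R_0$ consist of $\lfloor d/8\rfloor\ge d/9$ independent uniformly random nodes. Let $\omega_x$ be the number of sets $B_{x,p}$ that $R_0$ misses. For fixed $p$, the $i$-th smallest of the sets $B_{x,p}$ has size at least $i/5$, by Lemma~\ref{lem:blockers}(2). So the expected number of them missed by $R_0$ is at most
\[
\sum_{i\ge1}\exp\Bigl(-\frac{id}{45n}\Bigr)\le\frac{45n}{d}.
\]
Fix $R_0$ such that the average $\bar\omega$ of $\omega_x$ over $M$ satisfies
\begin{equation}\label{eq:omega}
\bar\omega\le\min\Bigl\{\tau,\ \frac{45\tau n}{\mu d}\Bigr\}\le\max\Bigl\{3\sqrt d,\ \frac{360n}{d}\Bigr\},
\end{equation}
where the second inequality uses Eq.~\eqref{eq:tau}.

For an integer $\nu\le\mu$ chosen below, let $M'$ consist of $\nu$ nodes of $M$ with the smallest $\omega_x$. Form $R$ from $R_0\cup M'$ by adding one element of each missed set $B_{x,p}$ with $x\in M'$. Then $|R|\le d/2$ provided that
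\begin{equation}\label{eq:budget}
\nu(1+\bar\omega)\le3d/8 .
\end{equation}
In any $T\supseteq R$, no node of $M'$ has a small service by a prime of $\Sigma$.

\paragraph{Excluding large services}
Choose $T\supseteq R$ at random. Let $Z$ be the number of large services of nodes of $M'$ by primes of $\Sigma$.

Suppose first that $s\ge3$ or $\tau<d/20$, and take $\nu=\min\{\mu,2\}$. Then Eq.~\eqref{eq:budget} follows from Eq.~\eqref{eq:omega}, $n\le d^2/2000$ and $d>2000$. If $\tau<d/20$, then Lemma~\ref{lem:large}(1) bounds the mean of $Z$ by $20\tau/d<1$. If $s\ge3$, then Lemma~\ref{lem:large}(2) bounds it by $64\tau/d^2\le512n/d^2<1$. So $Z=0$ for some $T$.

Suppose now that $s=2$ and $\tau\ge d/20$. Here $d>800^2$, so $\tau>3\sqrt d$. Hence $\tau\le8\mu$ and $\bar\omega\le360n/d$. Take
\[
\nu=\lceil20\tau/d\rceil+2\le80\tau/d\le640\mu/d\le\mu .
\]
Then $\nu(1+\bar\omega)\le640\cdot361\,n^2/d^2\le3d/8$, because $n\le d^{3/2}/800$. By Lemma~\ref{lem:large}(1), some $T$ has $Z\le20\tau/d\le\nu-2$. Two nodes of $M'$ are then served by no prime of $\Sigma$.

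In both cases we have found the required set $T$. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Application to Reed-Solomon codes with multiple erasures}\label{subsec:multi}

Suppose that $h\le k$ nodes fail and are repaired together from $d$ helpers, where $k<d\le n-h$. The cut-set bound is then $hd\ell/\rho$ with $\rho=d-k+h$~\cite{Cadambe13}. Tamo, Ye, and Barg~\cite{TYB19} attain it for all $h$ and $d$ with $\ell=(n-k)!\prod_ip_i$, where $p_i\equiv1\pmod{(n-k)!}$. A vector form of Lemma~\ref{lem:split} gives the optimal value. The case $h=1$ of part (1) below contains the RS-MSR theorem of~\cite{QFXF}.

\begin{theorem}\label{thm:multi}
Put $g=\gcd(\rho,h)$, $\rho'=\rho/g$ and $s'=\lceil\rho/h\rceil$.
\begin{enumerate}
\item[(1)] Let $\alpha_1,\dots,\alpha_n$ have pairwise coprime degrees $m_j\ge s'$, and let $\rho'\prod_jm_j$ divide $\ell$. Then the $(n,k)$ RS code on these points repairs any $h$ nodes from any $d$ helpers with bandwidth $hd\ell/\rho$.
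\item[(2)] If $h\le k-2$ and $(n,d)$ lies in an equality range of Theorem~\ref{thm:RS}, then the least subpacketization of an RS code with this property is $\rho'G_{s'}(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $I$ be the failed set and $\LL=\Fq(\alpha_j:j\notin I)$. Let $\E$ be the subfield with $[\K:\E]=\rho'$, and let $\beta_1,\dots,\beta_{\rho'}$ be a basis of $\K$ over $\E$. Write $h'=h/g$ and $\rho'=ah'+c$ with $0\le c<h'$. Choose $\xi_1,\dots,\xi_{\rho'}\in\LL^{h'}$ such that any $h'$ of them are independent. Vandermonde vectors at $\rho'\le d$ helper points will do.

Using consecutive cyclic intervals, choose $c$-subsets $A_i\subseteq[h']$, $i\in I$, that cover each element of $[h']$ exactly $gc$ times. For each $i$, split $[\rho']\setminus A_i$ into $a$ parts of size $h'$. Together with $A_i$, this gives $s'\le m_i$ nonempty parts, to which we assign distinct conjugates of $\alpha_i$. Since the degrees are coprime, for each $v\in[\rho']$ some $\sigma_v\in\operatorname{Gal}(\E/\LL)$ sends every $\alpha_i$ to the conjugate assigned to the part containing $v$. Put
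\[
S=\Bigl\{\sum_{v=1}^{\rho'}\beta_v\,\sigma_v^{-1}(\xi_v\cdot y):\ y\in\E^{h'}\Bigr\}.
\]
This is an $\LL$-space with $\dim S=h\ell/\rho$. Let $W$ consist of the polynomials of degree less than $\rho$ with coefficients in $S$. Then $\dim W=h\ell$, and $W$ takes values in $S$ at every helper. By Theorem~\ref{thm:GW}, it suffices to show that no nonzero member of $W$ vanishes at all $\alpha_i$, $i\in I$.

Such a member corresponds to some $f\in\E^{h'}[z]$ with $\deg f<\rho$ and $\xi_v\cdot f(\sigma_v\alpha_i)=0$ for all $v$ and $i$. The parts of size $h'$ force $f$ to vanish at $ah$ distinct points. For $v\in[h']$, the scalar polynomial $\xi_v\cdot f$ has $gc$ further zeros, coming from the sets $A_i$. As $ah+gc=\rho$, each of these polynomials is zero, and so $f=0$.

(2) Here $2\le s'\le\rho\le d-2$. Given $I$ and $H$, move three points of $H$ to $0,1,\infty$, and let $\LL$ be the field generated by the points of $H$. By Theorem~\ref{thm:GW}, (G1) and Lemma~\ref{lem:align}, there is an $\LL$-space $S$ with $\dim S=h\ell/\rho$ and $\sum_v\alpha_i^vS=\K$ for each $i\in I$. Thus $\rho'$ divides $[\K:\LL]$, and $[\LL(\alpha_i):\LL]\ge s'$.

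Let $b$ be the degree of the field generated by all cross-ratios of the evaluation points. Varying $H$ gives $\rho'b\mid\ell$. By Proposition~\ref{prop:criterion}(1) with $\E=\F_{q^b}$, the same points, after a projective transformation, give an RS-MSR code of dimension $d+1-s'\ge3$ over $\F_{q^{s'b}}$. Theorem~\ref{thm:RS} then yields $b\ge G_{s'}(n)$, which matches part (1).
\end{proof}

\begin{corollary}
Let $k\ge3$ and $r=n-k\ge2$. Among all scalar MDS codes that meet the cut-set bound for all $h\le k$ and $k<d\le n-h$ simultaneously, the least subpacketization is $\lcm(1,\dots,r)\,G_r(n)$. It is attained by an RS code.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:multi}(1) gives the code, since $\rho',s'\le r$. For the lower bound take $h=1$. Eq.~\eqref{eq:divide} gives $sb\mid\ell$ for every $2\le s\le r$, and Eq.~\eqref{eq:local} with $d=n-1$ gives $b\ge G_r(n)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

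We have shown that a scalar code can use the nodes left out of a repair to reduce the degree needed by one node. In the range of Theorem~\ref{thm:main}(2) no further saving is possible, so Eq.~\eqref{eq:value} is the exact minimum.

The lower bound does not cover all parameters. For $d\le n-2$, it leaves out $k=3$ and small $d$, apart from case (b). For $s=2$ it reaches the order $d^{3/2}$ rather than $d^2$. It would be interesting to know whether Eq.~\eqref{eq:value} remains exact up to $n=(1-o(1))d^2$ for all $k\ge4$. Beyond that length the minimum is unknown even for RS codes, and the formula conjectured for them in~\cite{FQXF} is not settled here.

\appendices
\section{Proof of Lemma~\ref{lem:exclusive}}

We first prove two criteria for a code to be GRS. Products of vectors are taken coordinatewise.

\begin{lemma}\label{lem:vosper}
Let $\A$ be an MDS code of dimension $\kappa\ge2$ and codimension $s+1\ge3$. If $\A/j$ and $\A\setminus j$ are defined over $\LL$ but $\A$ is not, then $\A$ is GRS.
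\end{lemma}

\begin{proof}
Let $H$ be the set of the $\kappa+s$ coordinates other than $j$, and let $\sigma$ generate $\operatorname{Gal}(\K/\LL)$. Scale $\A^\perp$ so that it has a generator matrix with $\col_u\in\LL^{s+1}$ for $u\in H$. Then $V_0=(\A/j)^\perp$ is stable under $\sigma$, and $V=(\A\setminus j)^\perp$ is the hyperplane of $V_0$ cut out by $\col_j$.

The column $\col_j$ is not proportional to a vector over $\LL$, so $\sigma(V)\ne V$. But $V$ is defined over $\LL$, so $\sigma(V)=\theta V$ for some nonconstant $\theta\in(\K^*)^H$. In particular, $\theta V\subseteq V_0$.

The entries of $\theta$ are distinct. To see this, suppose that $\theta$ takes the value $c$ exactly $y$ times, with $2\le y<\kappa+s$. Multiplication by $\theta-c$ maps $V$ into $V_0$. By the MDS property, its image has $\K$-dimension at most $\max\{s+1-y,0\}$, and its kernel has $\K$-dimension $\max\{y-\kappa,0\}$. Each of these is less than $s$, and if both are positive their sum is $s+1-\kappa<s$. This contradicts $\dim_\K V=s$.

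Put $V_1=V$ and $V_{i+1}=\{g\in V_i:\theta^ig\in V\}$. For $g\in V_i$ we have $\theta^ig\in\theta V\subseteq V_0$, so each step lowers the dimension by at most one. Take a nonzero $g\in V_s$. Then $gf(\theta)\in V_0$ for $\deg f\le s$, and $gf(\theta)\in V$ for $\deg f<s$.

If $g$ had weight at most $s+1$, then some $gf(\theta)$ would have weight one, whereas $V_0$ has minimum distance $\kappa\ge2$. So $f\mapsto gf(\theta)$ is injective, and these words fill $V_0$ and $V$. Hence $\A^\perp$ is GRS with evaluation points $\theta_u$ for $u\in H$ and $\infty$ for $j$.
\end{proof}

\begin{lemma}\label{lem:secant}
Let $\A$ be an MDS code with dimension and codimension at least $4$, and let $x\ne j$. If $\A/x$ and $\A\setminus j$ are GRS and $\delta(\A)/\delta(\A/j)\ge3$, then $\A$ is GRS.
\end{lemma}

\begin{proof}
View the columns $\col_u$ of $\A^\perp$ as points of $\PP^m$. We have $m\ge3$, and there are at least $m+5$ points. Choose coordinates so that all points other than $\col_j$ are rational over $\LL=\F(\A/j)$. Then $\col_j$ has at least three conjugates over $\LL$.

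All points other than $\col_x$ lie on a rational normal curve $\Gamma$. It contains $m+3$ rational points in general position, so it is Galois invariant over $\LL$. Projection from $\col_j$ gives the columns of $(\A\setminus j)^\perp$, which lie on a rational normal curve. By uniqueness, that curve is the projection of $\Gamma$. So $\col_x$ lies on a secant or tangent line of $\Gamma$ through $\col_j$.

Suppose that $\col_x\notin\Gamma$. Any four points of $\Gamma$, counted with multiplicity, are independent, so only one secant or tangent line passes through $\col_x$. This line is therefore Galois invariant, and it contains all conjugates of $\col_j$. But no three points of $\Gamma$ are collinear. Hence $\col_x\in\Gamma$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:exclusive}}]
Let an exclusive prime $p$ with owner $j$ serve $x$ in $T$. We claim that
\begin{equation}\label{eq:claim}
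j\notin T,\qquad \C_{T+j}/x\ \text{ is GRS},\qquad \C_{T+j}\ \text{ is not GRS}.
\end{equation}
Let $\LL$ be the largest subfield of $\K$ whose degree has the same $p$-adic valuation as $\delta(T/x)$. Then $\C_T/x$ and $\C/j$ are defined over $\LL$, while $\C_T$ and $\C/x$ are not. So $j\ne x$, and (F4) gives $j\notin T$.

By (F4) again, $\C_{T+j}/x$ is not defined over $\LL$, although its puncturing and its shortening at $j$ are. So it is GRS by Lemma~\ref{lem:vosper}. If $\C_{T+j}$ were GRS, then (G1) would give $\F(T)=\F((T+j)/j)\subseteq\LL$. This proves the claim.

(1) Suppose that another node $y$ is served in $T$ by an exclusive prime with owner $j'$. We show that $\C_{T+j}$ is GRS, contradicting Eq.~\eqref{eq:claim}. If $j=j'$, this follows from (G3).

If $s\ge3$, then $\C_T$ is GRS by (G3). We may then apply Lemma~\ref{lem:secant} to $\A=\C_{T+j}$, because the odd prime $p$ divides $\delta(\A)$ but not $\delta(\A/j)$.

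If $s=2$ and $j\ne j'$, then $k=d-1\ge5$. The code $\A=\C_{T+j+j'}/y$ has dimension $k-1$ and codimension $4$. The code $\A\setminus j$ is GRS by Eq.~\eqref{eq:claim} for $y$. Both puncturings of $\A/x$, at $j$ and at $j'$, are GRS, so $\A/x$ is GRS by (G2). By (F4), $v_p(\delta(T/y))=v_p(\delta(T))>0$, so $p$ divides $\delta(\A)$ but not $\delta(\A/j)$. Lemma~\ref{lem:secant} shows that $\A$ is GRS. Hence $\C_{T+j}/y$ is GRS, and so is $\C_{T+j}$ by (G3).

(2) Let $P$ be the set of primes that serve $x$ in $T$, and let $J$ be the set of their owners. If $P$ is empty, then $m_x\ge s$ by Eq.~\eqref{eq:unserved}, so assume that it is not. Put $H=T\setminus\{x\}$. By Eq.~\eqref{eq:claim}, $J$ is disjoint from $T$, so $|J|\le n-d-1$. By Eq.~\eqref{eq:claim} and (G2), $\C_{T\cup J}/x$ is GRS. Let $\alpha_u$ be its evaluation points, with three points of $H$ placed at $0,1,\infty$. Up to equivalence,
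\[
(\C_{T\cup J})^\perp=\bigl\{\bigl((f(\alpha_u))_{u\in H\cup J},\ \lambda(f)\bigr):\ \deg f<s+|J|\bigr\}
\]
for a linear functional $\lambda$, which we scale to have one coefficient equal to $1$.

Let $j\in J$. Shortening $\C_{T\cup J}/x$ at $j$ gives a GRS code of dimension $k-2\ge2$ that is defined over $\F(\C/j)$. By (G1), all $\alpha_u$ with $u\ne j$ are rational over $\F(\C/j)$. By (F2) applied to $(\C_{T\cup J}/j)^\perp$, so is $\lambda$. Thus $\lambda$ and the points of $H$ are rational over $\LL':=\bigcap_{j\in J}\F(\C/j)$. The degree of this field is divisible by no prime of $P$.

The checks $z^v\pi_J$, $0\le v<s$, with $\pi_J=\prod_{j\in J}(z-\alpha_j)$, generate $(\C_T)^\perp$. After scaling, the helper columns are Vandermonde columns over $\LL_0:=\F(T/x)\subseteq\LL'$, and the column of $x$ has entries
\[
a_v=\lambda(z^v\pi_J)=\sum_{i=0}^{|J|}(\pi_J)_i\,\lambda(z^{v+i}).
\]
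So the $a_v$ span an $\LL'$-space of dimension at most $|J|+1\le n-d$.

The ratios $a_v/a_0$ lie in $\F(T)$. The finite fields $\F(T)$ and $\LL'$ are linearly disjoint over their intersection $\LL_1$, so the ratios span an $\LL_1$-space of dimension at most $n-d$. The degree $[\LL_1:\LL_0]$ divides $\delta(T)/\delta(T/x)$ and is prime to $P$, so it divides $m_x$ by Eq.~\eqref{eq:unserved}. Finally, the $s$ ratios are $\LL_0$-linearly independent by Proposition~\ref{prop:criterion}(2). Therefore $s\le m_x(n-d)$.
\end{proof}

\end{document}
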